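\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Dyadic Tilings and Postcritical Dynamics]
{Dyadic Tilings and the Postcritical Dynamics of Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bishop, Lazebnik and Urba\'nski:
after a small perturbation, every self-map of a discrete subset of a planar
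domain is the postcritical dynamics of a meromorphic function on that domain.
The original proof rests on fine equilateral triangulations of the domain.
Here an explicit Whitney tiling takes their place. The same tiling also gives
a short proof that such triangulations exist, with all degrees at most $12$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Throughout, $d$ is the spherical metric on $\Chat$, and balls $B(z,\varepsilon)$
and diameters are spherical. A subset of a domain $D\subseteq\Chat$ is
\emph{discrete in $D$} if it accumulates at no point of $D$. Let $f:D\to\Chat$
be holomorphic. An \emph{asymptotic value} of $f$ is a limit of $f$ along a
curve in $D$ that tends to $\partial D$. Critical and asymptotic values are
together called \emph{singular values}, and the \emph{postsingular set} is
\[
P(f):=\{f^n(w): w \text{ is a singular value of } f,\ n\geq0\}.
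\]
Bishop, Lazebnik and Urba\'nski \cite{BLU} showed that the action of $f$ on
$P(f)$ can be prescribed at will, up to an error of the following kind.

\begin{definition}
A homeomorphism $\phi$ between subsets of $\Chat$ is an
\emph{$\varepsilon$-homeomorphism} if $\sup_z d(\phi(z),z)<\varepsilon$.
Two maps are \emph{$\varepsilon$-conjugate} if an $\varepsilon$-homeomorphism
conjugates one to the other.
\end{definition}

\begin{thmx}[\cite{BLU}]\label{thmA}
Suppose that $S$ is discrete in a domain $D\subseteq\Chat$ and $|S|\geq3$.
For every $h:S\to S$ and every $\varepsilon>0$ there are an
$\varepsilon$-homeomorphism $\phi:\Chat\to\Chat$ and a holomorphic map
$f:\phi(D)\to\Chat$ without asymptotic values such that $P(f)\subset\phi(D)$
and $f:P(f)\to P(f)$ is $\varepsilon$-conjugate to $h$.
\end{thmx}

Versions of Theorem \ref{thmA} were obtained earlier for $D=\Chat$ by DeMarco,
Koch and McMullen \cite{DKM}, and for $D=\C$ by Bishop and Lazebnik \cite{BL}.
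For general $D$, the only proof we know of is the one in \cite{BLU}, which
depends on a second theorem. A \emph{triangulation} of $D$ is a locally finite
cover by closed topological triangles in $D$, any two of which are disjoint or
meet in a common vertex or a common edge. It is \emph{equilateral} if, whenever
two triangles share an edge, an anti-conformal map of one onto the other fixes
that edge pointwise and matches the remaining vertices.

\begin{thmx}[\cite{BLU}, with an unspecified constant in place of $12$]\label{thmB}
Let $D\subsetneq\Chat$ be a domain, and let $\eta:[0,\infty)\to[0,\infty)$ be a
continuous, strictly increasing function vanishing at $0$. Then $D$ has an
equilateral triangulation, with all vertices of degree at most $12$, such that
$\diam(T)\leq\eta(d(z,\partial D))$ for every triangle $T$ and every $z\in T$.
\end{thmx}

Theorem \ref{thmB} is the hardest part of the original argument. Its proof
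\cite[\S\S8--10]{BLU} joins unrelated triangulations across thin annuli, and
uses extremal length, harmonic measure, hyperbolic geometry and bi-Lipschitz
extension theorems.

Our main observation is that Theorem \ref{thmA} does not need Theorem
\ref{thmB}. The purpose of the latter is to supply a holomorphic map on $D$
branched over three points. That map is then deformed quasiconformally, and $D$
moves with it. One may therefore start from a map that is only quasiregular, and
a suitable one can be written down from a Whitney tiling of $D$. Two further
choices shorten the remainder of the proof. We let Beltrami coefficients
converge pointwise, which removes all area estimates. We also normalize the
straightening map at three marked vertices, which removes the successive
reductions of \cite[\S7]{BLU}.

Several ingredients are borrowed. Moving critical values on stars of vertices,
and enlarging $S$ when $h$ is not onto, come from \cite{BLU}. The fixpoint
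argument is that of \cite{BL,BLU}; see also \cite{MS}. Quasiregular models with
dilatation on a small set are central to \cite{B1,B2}, and it is noted in
\cite{BR} that quasiconformal folding produces such models on any Riemann
surface. Our tilings are triangular versions of the balanced quadtrees of mesh
generation \cite{BEG}, drawn on the doubled triangle familiar from Latt\`es maps
\cite{BM}. Passing from a triangulation to a map branched over three points is
classical \cite{VS}.

Section \ref{sketch} describes the argument and lists the classical theorems it
uses. Theorem \ref{thmA} is proved in Sections \ref{pushing}--\ref{fixpoint}.
Section \ref{domains}, which is not needed for Theorem \ref{thmA}, proves
Theorem \ref{thmB}.

\section{Sketch of the Proofs}\label{sketch}

Fix three points of $S$. We tile $D$ by dyadic triangles, subdivide each tile
barycentrically, and map the pieces alternately to the two sides of the circle
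through these points. The resulting map $g$ is uniformly quasiregular, and it is
holomorphic except where the tiles change size.

Next we mark a vertex $v_s$ near each $s\in S$ and alter $g$ near $v_s$, so that
the new map $G$ has a freely adjustable critical value $G(v_s)$. Let $\phi$ be a
quasiconformal map making $f=G\circ\phi^{-1}$ holomorphic. For a fine tiling,
$\phi$ is close to the identity whatever the adjustments are. A fixpoint theorem
then solves the equations $G(v_s)=\phi(v_{h(s)})$, which say that
$s\mapsto\phi(v_s)$ conjugates $h$ to $f$.

For Theorem \ref{thmB} we refine a tiling of the sphere in stages, making a
small quasiconformal correction at each stage as in \cite{BLU,BR}. All of our
tilings come from one fixed grid, so consecutive stages fit together
automatically.

We write $\mu(g)=g_{\bar z}/g_z$. We use the removability of analytic arcs and
isolated points for continuous maps that are $K$-quasiregular elsewhere, and the
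three theorems below. For the quasiconformal theory see \cite{LV} or
\cite[Chapter 5]{AIM}.

\begin{thm}[Measurable Riemann mapping theorem]\label{mrmt}
If $\|\mu\|_\infty<1$, there is a quasiconformal $\phi:\Chat\to\Chat$ with
$\mu(\phi)=\mu$ a.e., unique up to postcomposition with a M\"obius map. If $g$
is quasiregular on a domain $U$ and $\mu(g)=\mu$ a.e.\ on $U$, then
$g\circ\phi^{-1}$ is holomorphic on $\phi(U)$.
\end{thm}

\begin{thm}[Compactness and convergence]\label{conv}
The $K$-quasiconformal self-maps of $\Chat$ fixing three given points form a
compact family under uniform convergence. If $\phi_n,\phi:\Chat\to\Chat$ are
$K$-quasiconformal, $\mu(\phi_n)\to\mu(\phi)$ a.e., and
$\phi_n^{-1}(w)\to\phi^{-1}(w)$ for three distinct points $w$, then
$\phi_n\to\phi$ uniformly.
\end{thm}

\noindent The second assertion is usually stated for maps fixing $0,1,\infty$.
The form above follows because the M\"obius maps that renormalize the $\phi_n$
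converge at three points to distinct limits, and hence uniformly.

\begin{thm}[Schauder--Tychonoff {\cite[Theorem 5.28]{R}}]\label{schauder}
A continuous self-map of a non-empty compact convex subset of a locally convex
space has a fixpoint.
\end{thm}

\section{Pushing a Critical Value}\label{pushing}

Fix a set $A=\{a,b,c\}$ of three points of $\Chat$, and let $C$ be the circle
through them. For $w\in A$, let $I_w$ be the closed arc of $C$ that joins the
other two points and avoids $w$. Put $\Omega_w:=\Chat\setminus I_w$, and choose
a conformal map $\tau_w$ of the unit disc $\D$ onto $\Omega_w$ with
$\tau_w(0)=w$.

No point lies on all three arcs, so the sets $\Omega_w$ cover $\Chat$. By
compactness there is $r\in(0,1)$ such that the sets $\tau_w(r^2\D)$ still cover
$\Chat$, and then there is $\varepsilon_0>0$ such that
\begin{equation}\label{cover}
\text{every ball } B(z,\varepsilon_0) \text{ lies in } \tau_w(r^2\D)
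\text{ for some } w\in A.
\end{equation}
For $w\in A$ and $t\in\C$ with $|t|\leq r^2$, define
\[
q_t(z):=z+t\max\{0,\,1-|z|/r\},\qquad
p_{w,t}:=\begin{cases}\tau_w\circ q_t\circ\tau_w^{-1}&\text{on }\Omega_w,\\
\mathrm{id}&\text{on }I_w.\end{cases}
\]

\begin{lem}\label{push}
The map $p_{w,t}$ is a $K_1$-quasiconformal homeomorphism of $\Chat$, where
$K_1=(1+r)/(1-r)$. It sends $w$ to $\tau_w(t)$, and it is the identity near
$I_w$.
\end{lem}

\begin{proof}
Since $q_t-\mathrm{id}$ is $r$-Lipschitz, $q_t$ is a $K_1$-quasiconformal
homeomorphism of $\C$. It sends $0$ to $t$ and is the identity outside $r\D$.
\end{proof}

\section{Dyadic Triangulations}\label{dyadic}

Map the upper half-plane conformally onto an equilateral triangle of side $1$,
and the lower half-plane symmetrically onto its mirror image. This identifies
$\Chat$ with two Euclidean triangles glued along their boundaries. Segments,
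angles and affine maps will refer to this flat structure, and $\dist$ will
denote its path metric. The metrics $\dist$ and $d$ define the same compact
topology, so they are uniformly equivalent.

The two faces are the \emph{dyadic triangles} of side $1$. Joining the midpoints
of the sides cuts a dyadic triangle of side $2^{-m}$ into four dyadic triangles
of side $2^{-m-1}$. All these triangles are closed, and any two are nested or
have disjoint interiors. We write $\ell(Q)$ for the side length of $Q$, and
\[
N(Q):=\{z:\dist(z,Q)\leq\ell(Q)\}.
\]

\begin{definition}
A \emph{gauge} on a domain $U\subseteq\Chat$ is a function $\rho:\Chat\to[0,1]$,
not necessarily continuous, that vanishes off $U$ and has positive infimum on
each compact subset of $U$. A dyadic triangle $Q$ is \emph{admissible} if
$\rho\geq\ell(Q)$ on $N(Q)$. The maximal admissible triangles are the
\emph{tiles} of $\rho$.
\end{definition}

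\begin{lem}\label{tiles}
The tiles have disjoint interiors, their union is $U$, and they are locally
finite in $U$. If two tiles $Q,Q'$ meet, then $\ell(Q')\geq\ell(Q)/2$.
\end{lem}

\begin{proof}
Tiles lie in $U$, and have disjoint interiors by maximality. If $L\subset U$ is
compact and $m$ is large, then every dyadic triangle of side $2^{-m}$ that meets
$L$ is admissible. So $L$ is covered by tiles, and it meets only tiles of side
at least $2^{-m}$, of which there are finitely many.

Suppose that $Q'$ meets $Q$ and $\ell(Q')<\ell(Q)/2$. The dyadic triangle
$R\supsetneq Q'$ of side $\ell(Q)/2$ meets $Q$, so $N(R)\subset N(Q)$. Hence $R$
is admissible, contrary to the maximality of $Q'$.
\end{proof}

Call a point a \emph{node} if it is a corner of some tile. By Lemma \ref{tiles},
the nodes on a tile $Q$ are its corners and possibly the midpoints of some of
its sides. They cut $\partial Q$ into between three and six segments. Join the
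center of $Q$ to the endpoints and the midpoint of each segment, as in Figure
\ref{fig}. Where the boundaries of two tiles overlap they are cut into the same
segments, so we obtain a triangulation $\T_\rho$ of $U$. Label the nodes $a$,
the midpoints of the segments $b$, and the centers $c$. Each triangle then has
one vertex with each label.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85,every node/.style={font=\small}]
\foreach \s in {0,6}{
 \begin{scope}[xshift=\s cm]
  \draw[thick] (0,0)--(4,0)--(2,3.464)--cycle;
  \draw (0,0)--(3,1.732) (4,0)--(1,1.732) (2,3.464)--(2,0);
  \node[below] at (0,0) {$a$}; \node[below] at (4,0) {$a$};
  \node[above] at (2,3.464) {$a$};
  \node[left] at (1,1.8) {$b$}; \node[right] at (3,1.8) {$b$};
  \node at (2.2,1.55) {$c$};
 \end{scope}}
\node[below] at (2,0) {$b$};
\draw (7,0)--(8,1.155)--(9,0);
\node[below] at (7,0) {$b$}; \node[below] at (8,0) {$a$};
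\node[below] at (9,0) {$b$};
\end{tikzpicture}
\caption{A tile that meets no smaller tile, and a tile with smaller neighbors
along its lower side.}\label{fig}
\end{figure}

Every vertex has even degree between $4$ and $12$. Indeed, a midpoint has degree
$4$, and the degree of a center is twice the number of segments around it. The
degree of a node is twice the number of tiles containing it. That number is
between two and six, because each tile contributes an angle of $\pi/3$ or $\pi$
to a total of $2\pi$ or $2\pi/3$.

\begin{prop}\label{model}
There is an absolute constant $K_0$ and, for each gauge $\rho$ on $U$, a
$K_0$-quasiregular map $g_\rho:U\to\Chat$ with the following properties.
\begin{enumerate}
\item Each triangle of $\T_\rho$ is mapped homeomorphically onto one of the two
closed discs bounded by $C$, with each vertex going to its label. Triangles that
share an edge go to opposite discs.
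\item The branch points of $g_\rho$ are exactly the vertices of $\T_\rho$.
\item $\mu(g_\rho)=0$ a.e.\ on every tile that meets no smaller tile.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T_0$ be a Euclidean triangle with angles $\pi/6,\pi/2,\pi/3$ at vertices
labelled $a,b,c$ respectively. Let $\kappa$ map $T_0$ conformally onto one of
the discs bounded by $C$, sending each vertex to its label, and let $\sigma$ be
the reflection in $C$. For $T\in\T_\rho$ let $\alpha_T:T\to T_0$ be the affine
map that preserves labels. On $T$, define $g_\rho$ to be whichever of
\[
\kappa\circ\alpha_T,\qquad \sigma\circ\kappa\circ\alpha_T
\]
preserves orientation.

If $T$ and $T'$ share an edge, then $\alpha_T$ and $\alpha_{T'}$ agree on it and
have opposite orientations. Since $\sigma$ fixes $C$ pointwise, $g_\rho$ is
continuous and satisfies (1). It is therefore a local homeomorphism away from
the vertices, and it has local degree $m\geq2$ at a vertex of degree $2m$. This
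gives (2).

Up to similarity, only finitely many labelled triangles $T$ can occur. So the
maps $\alpha_T$ have dilatation bounded by an absolute constant $K_0$. The edges
and vertices are removable, so $g_\rho$ is $K_0$-quasiregular. Finally, if a
tile meets no smaller tile, then its only nodes are its corners, and $\alpha_T$
is a similarity for each of its six triangles. This gives (3).
\end{proof}

The \emph{star} $\st(v)$ of a vertex $v$ is the union of the triangles at $v$,
with their edges opposite to $v$ removed. It is open and relatively compact in
$U$, and it contains no other vertex. In each triangle, the preimage of $I_w$ is
the edge opposite the vertex labelled $w$. Hence
\begin{equation}\label{stars}
g_\rho^{-1}(\Omega_w)\text{ is the disjoint union of the stars }\st(v)
\text{ with } g_\rho(v)=w.
\end{equation}

\section{A Family of Quasiregular Mappings}\label{family}

Let $D,S,h$ be as in Theorem \ref{thmA}, and take $A\subset S$. Enumerate $S$ as
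$s_1,s_2,\dots$ and choose distinct points $s_j'\in D\setminus S$ with
$d(s_j',s_j)<1/j$. The set $E:=S\cup\{s_1',s_2',\dots\}$ is discrete in $D$.
Setting $h(s_j'):=s_j$ extends $h$ to a surjection $h:E\to S$. For each $e\in E$,
use \eqref{cover} to choose $w_e\in A$ with
\begin{equation}\label{label}
B(h(e),\varepsilon_0)\subset\tau_{w_e}(r^2\D).
\end{equation}

For $n\geq4$, define a gauge on $D$ by
\[
\rho_n:=2^{-n}\text{ on }D\setminus E,\qquad
\rho_n(e):=2^{-n}\min\{1,\dist(e,E\setminus\{e\})\}\text{ for }e\in E.
\]
Write $g:=g_{\rho_n}$. For each $e\in E$, pick a triangle of $\T_{\rho_n}$
containing $e$, and let $v_e$ be its vertex labelled $w_e$. We usually suppress
the dependence on $n$.

Let $W_e$ be the union of the finitely many stars that meet $\st(v_e)$. If two
stars meet, their vertices lie in a common triangle. So any point of $W_e$ is
joined to $e$ by a chain of three tiles. By Lemma \ref{tiles} these have sides
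at most $\rho_n(e)$, $2\rho_n(e)$ and $4\rho_n(e)$, and so
\begin{equation}\label{near}
\dist(z,e)\leq7\rho_n(e)\leq 7\cdot2^{-n}\quad\text{for all }z\in W_e.
\end{equation}
Since $7\rho_n(e)<\frac12\dist(e,E\setminus\{e\})$, the sets $W_e$ are pairwise
disjoint.

Our parameter space is
\[
X:=\{t=(t_e)_{e\in E}\in\C^E: |t_e|\leq r^2\text{ for all }e\}.
\]
It is convex, and it is compact and metrizable in the product topology. For
$t\in X$ define $G_t:D\to\Chat$ by
\[
G_t:=p_{w_e,t_e}\circ g\ \text{ on }\st(v_e)\text{ for each }e\in E,\qquad
G_t:=g\ \text{ elsewhere}.
\]

\begin{prop}\label{singular}
The map $G_t$ is $K_0K_1$-quasiregular, and its branch points are exactly the
vertices of $\T_{\rho_n}$. It sends each $v_e$ to $\tau_{w_e}(t_e)$, and every
other vertex into $A$. It has no limit along any curve tending to $\partial D$.
\end{prop}

\begin{proof}
The map $g$ sends $\partial\st(v_e)$ into $I_{w_e}$, so $G_t=g$ near
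$\partial\st(v_e)$ by Lemma \ref{push}. Thus near each point of $D$, the map
$G_t$ is $g$ followed by a $K_1$-quasiconformal homeomorphism. All but the last
assertion now follow from Proposition \ref{model} and Lemma \ref{push}.

Suppose that $G_t$ has a limit along a curve $\gamma$, and choose $w\in A$ so
that this limit lies in $\Omega_w$. A tail of $\gamma$ lies in
$G_t^{-1}(\Omega_w)$. By \eqref{stars}, that set is covered by the stars
$\st(v_e)$ together with the disjoint stars of the vertices labelled $w$. Merge
each $\st(v_e)$ with the stars of the second kind that meet it; the result lies
in $W_e$. These merged sets and the unused stars of the second kind are open,
pairwise disjoint and relatively compact in $D$. The tail is connected, so it
stays in one of them and cannot tend to $\partial D$.
\end{proof}

Let $\phi_t:\Chat\to\Chat$ be the quasiconformal map with
$\mu(\phi_t)=\mu(G_t)$ on $D$ and $\mu(\phi_t)=0$ off $D$, normalized by
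\begin{equation}\label{normal}
\phi_t(v_a)=a,\qquad\phi_t(v_b)=b,\qquad\phi_t(v_c)=c.
\end{equation}
Here $v_a,v_b,v_c$ are the distinct vertices marked near the points
$a,b,c\in E$.

\begin{prop}\label{straight}
For fixed $n$, the map $t\mapsto\phi_t$ is continuous for uniform convergence.
Moreover,
\[
\sup_{t\in X}\,\sup_{z\in\Chat}d(\phi_t(z),z)\to0\quad\text{as }n\to\infty.
\]
\end{prop}

\begin{proof}
Off the stars $\st(v_e)$, the coefficient $\mu(\phi_t)$ does not depend on $t$.
On $\st(v_e)$ it equals $\mu(q_{t_e}\circ\tau_{w_e}^{-1}\circ g)$, and the
derivative of $q_{t_e}$ at any $z$ with $|z|\neq0,r$ is continuous in $t_e$. By
the chain rule, a convergent sequence in $X$ therefore gives an a.e.\ convergent
sequence of coefficients, with the expected limit. Theorem \ref{conv} yields the
first assertion.

Let $L\subset D\setminus E$ be compact. For large $n$, every dyadic triangle $Q$
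of side $2^{-n}$ with $\dist(Q,L)\leq2^{-n}$ has $N(Q)\subset D\setminus E$, and
so is a tile. Thus the tiles meeting $L$, and their neighbors, all have side
$2^{-n}$. By \eqref{near}, $L$ also misses every $\st(v_e)$ for large $n$.
Proposition \ref{model}(3) then shows that $\mu(\phi_t)=0$ a.e.\ on $L$, for all
$t\in X$.

Now choose any parameter for each $n$. Since $E$ is countable, the coefficients
of the corresponding maps $\phi_t$ tend to $0$ a.e.\ on $\Chat$ as $n\to\infty$.
Also $\phi_t^{-1}(w)=v_w\to w$ for $w\in A$, by \eqref{near}. These maps are all
$K_0K_1$-quasiconformal, so by Theorem \ref{conv} they tend uniformly to the
identity. The parameters were arbitrary, which proves the second assertion.
\end{proof}

\section{The Fixpoint}\label{fixpoint}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume $\varepsilon\leq\varepsilon_0$. By \eqref{near} and Proposition
\ref{straight}, we can fix $n$ so that $d(v_s,s)\leq\varepsilon/3$ and
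$d(\phi_t(z),z)\leq\varepsilon/3$ for all $s\in S$, $t\in X$ and $z\in\Chat$.
Then
\begin{equation}\label{close}
d(\phi_t(v_s),s)\leq2\varepsilon/3\quad\text{for all }s\in S,\ t\in X.
\end{equation}
By \eqref{label} and \eqref{close}, the formula
\[
\Upsilon(t):=\Big(\tau_{w_e}^{-1}\big(\phi_t(v_{h(e)})\big)\Big)_{e\in E}
\]
defines a map $\Upsilon:X\to X$. Each of its coordinates is continuous by
Proposition \ref{straight}, so Theorem \ref{schauder} provides a fixpoint $t$.
Set
\[
\phi:=\phi_t,\qquad f:=G_t\circ\phi^{-1},\qquad
\psi(s):=\phi(v_s)\ \text{ for }s\in S.
\]
Then $\phi$ is an $\varepsilon$-homeomorphism, $f$ is holomorphic on $\phi(D)$,
and $f$ has no asymptotic values by Proposition \ref{singular}. The equation
$\Upsilon(t)=t$ gives
\begin{equation}\label{conj}
f(\phi(v_e))=\tau_{w_e}(t_e)=\psi(h(e))\quad\text{for all }e\in E.
\end{equation}

The critical points of $f$ are the images under $\phi$ of the vertices. Since
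$h(E)=S$, the critical values in \eqref{conj} make up all of $\psi(S)$. The
remaining ones lie in $A$, and $A=\psi(A)\subset\psi(S)$ by \eqref{normal}. So
the set of singular values of $f$ is exactly $\psi(S)$. Taking $e\in S$ in
\eqref{conj} shows that $f\circ\psi=\psi\circ h$ on $S$. In particular $\psi(S)$
is forward invariant, and $P(f)=\psi(S)\subset\phi(D)$.

Finally, the $v_s$ are distinct vertices of a locally finite triangulation.
Hence $\psi:S\to P(f)$ is a bijection of discrete spaces, and by \eqref{close}
it is an $\varepsilon$-homeomorphism.
\end{proof}

\section{Equilateral Triangulations of Domains}\label{domains}

To prove Theorem \ref{thmB}, we look for a gauge on an auxiliary domain $U$
whose straightening map carries $U$ exactly onto $D$. We first check that
lowering a gauge has only a local effect. The set $A$ is now arbitrary.

\begin{lem}\label{local}
Let $\rho$ be a gauge on $\Chat$ with $\rho\leq\delta$ on a set $F$, and let
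$\rho'\leq\rho$ be a gauge on some domain, equal to $\rho$ off $F$. Then
$g_{\rho'}(z)=g_\rho(z)$ whenever $\dist(z,F)>4\delta$.
\end{lem}

\begin{proof}
A tile $Q$ of $\rho$ with $N(Q)\cap F=\emptyset$ is also a tile of $\rho'$. Any
other tile of $\rho$ has side at most $\delta$ and lies within flat distance
$2\delta$ of $F$, and its neighbors lie within $4\delta$ of $F$. So if
$\dist(z,F)>4\delta$, then a tile of $\rho$ containing $z$ is a tile of $\rho'$,
as are all its neighbors. It therefore has the same nodes for both gauges, and
the two maps agree on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $u(z):=d(z,\Chat\setminus D)$. Let $\mathcal F$ be the compact family of
$K_0$-quasiconformal self-maps of $\Chat$ fixing $a,b,c$. By equicontinuity,
\[
\omega(\delta):=\sup\{d(\phi(z),\phi(z')):\phi\in\mathcal F,\
\dist(z,z')\leq\delta\}\to0\quad\text{as }\delta\to0.
\]
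Choose integer powers of two $1>\delta_1>\delta_2>\cdots$ so small that:
\begin{enumerate}
\item[(i)] $\omega(\delta_j)\leq\eta(2^{-j-1})$;
\item[(ii)] a $K_0^2$-quasiconformal self-map of $\Chat$ fixing $a,b,c$ moves no
point by more than $2^{-j-2}$ in the metric $d$, provided that its Beltrami
coefficient vanishes a.e.\ off
\[
Z_j:=\{2^{-j}<u\leq2^{-j}+\omega(4\delta_j)\}.
\]
\end{enumerate}
Theorem \ref{conv} makes (ii) possible, because $Z_j$ decreases to the empty set
as $\delta_j\to0$ with $j$ fixed.

Start with $F_0:=\Chat$ and $\rho_0:=1$. For $j\geq1$, let $\rho_j$ be the gauge
on $\Chat$ equal to $\delta_j$ on $F_{j-1}$ and to $\rho_{j-1}$ elsewhere. Put
$g_j:=g_{\rho_j}$, take $\phi_j\in\mathcal F$ with $\mu(\phi_j)=\mu(g_j)$, and
set
\[
F_j:=\{u\circ\phi_j\leq2^{-j}\}.
\]
No tile of $\rho_j$ has side less than $\delta_j$, and those meeting $F_{j-1}$
have side exactly $\delta_j$. By Proposition \ref{model}(3), $\mu(g_j)=0$ a.e.\
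on $F_{j-1}$.

We claim that for all $j\geq1$,
\begin{equation}\label{cauchy}
F_j\subset F_{j-1}\quad\text{and}\quad
\sup_z d(\phi_{j+1}(z),\phi_j(z))\leq2^{-j-2}.
\end{equation}
The inclusion is trivial for $j=1$; suppose it holds for some $j$. Then
$\mu(g_j)$ and $\mu(g_{j+1})$ both vanish a.e.\ on $F_j$, and by Lemma
\ref{local} they agree where $\dist(\cdot,F_j)>4\delta_j$. The remaining set
$\{0<\dist(\cdot,F_j)\leq4\delta_j\}$ is mapped into $Z_j$ by $\phi_j$. So (ii)
applies to $\phi_{j+1}\circ\phi_j^{-1}$ and gives the inequality in
\eqref{cauchy}. On $F_{j+1}$ we then have
$u\circ\phi_j\leq2^{-j-1}+2^{-j-2}<2^{-j}$. Hence $F_{j+1}\subset F_j$, which
completes the induction.

By \eqref{cauchy}, the maps $\phi_j$ converge uniformly to some
$\phi\in\mathcal F$, and $d(\phi,\phi_j)\leq2^{-j-1}$ everywhere. Consequently
\begin{equation}\label{sandwich}
\{u\circ\phi\leq2^{-j-1}\}\subset F_j\subset\{u\circ\phi\leq2^{-j+1}\}
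\quad\text{for }j\geq1.
\end{equation}
Thus the compact sets $F_j$ decrease to the complement of $U:=\phi^{-1}(D)$. The
decreasing limit $\rho:=\lim\rho_j$ vanishes off $U$ and equals $\rho_j$ off
$F_j$, so it is a gauge on $U$. By Lemma \ref{local}, on any compact subset of
$U$ we have $g_j=g_\rho$ for large $j$. Therefore $f:=g_\rho\circ\phi^{-1}$ is
the locally uniform limit on $D$ of the rational maps $g_j\circ\phi_j^{-1}$, and
so it is holomorphic.

Now $\phi(\T_\rho)$ is a triangulation of $D$ with degrees at most $12$. If two
of its triangles $T,T'$ share an edge, then by Proposition \ref{model}(1) the
anti-conformal map $(f|_{T'})^{-1}\circ\sigma\circ f|_T$ fixes that edge
pointwise and matches the remaining vertices. So the triangulation is
equilateral.

Lastly, let $z\in T\in\phi(\T_\rho)$, and let $j\geq1$ be least with
$u(z)>2^{-j-1}$. Then $\phi^{-1}(z)\in F_{j-1}$; this is trivial if $j=1$, and
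follows from \eqref{sandwich} otherwise. The tile containing $\phi^{-1}(T)$ thus
has side at most $\delta_j$, and (i) gives
\[
\diam(T)\leq\omega(\delta_j)\leq\eta(2^{-j-1})\leq\eta(d(z,\partial D)).\qedhere
\]
\end{proof}

When $D=\Chat$ there is no boundary to approach. In that case a small constant
gauge $\rho$ makes $g_\rho$ rational, so $\T_\rho$ is itself an equilateral
triangulation, as fine as we please.

\end{document}
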